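\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal error terms for the inscribed radius]{Optimal error terms in the inscribed radius estimate for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\mu$ be the reciprocal of the inscribed radius of a mean convex mean curvature flow in a Riemannian manifold of dimension $n+1$. We prove that, on bounded time intervals, $\mu \leq |A| + C H^{-1+\alpha}$ for every $\alpha>0$, and $\mu \leq \lambda_n + C H^{1-2/n}$, where $\lambda_n$ is the largest principal curvature. Neither exponent can be improved. These estimates sharpen Brendle's bound $\mu \leq (1+\delta) H + C_\delta$, and they remain valid after singularities have formed.
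\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find the true size of the error in Brendle's inscribed radius estimate \cite{Brendle1}, \cite{Brendle2}. Let $N$ be a compact Riemannian manifold of dimension $n+1 \geq 3$, and let $K_0 \subset N$ be a smooth compact domain whose boundary $M_0$ has positive mean curvature. Let $M_t = \partial K_t$ be its level set flow, which agrees with the classical flow up to the first singular time. At a regular point $x \in M_t$ with outward normal $\nu$, we put
\[\mu(x) = \sup_{\tilde x \in M_t, \ 0 < d(x,\tilde x) \leq \frac12 \mathrm{inj}(N)} \Big( -\frac{2 \, \langle \exp_x^{-1}(\tilde x),\nu(x) \rangle}{d(x,\tilde x)^2} \Big).\]
Thus $1/\mu$ is the inscribed radius. If $\lambda_1 \leq \dots \leq \lambda_n$ are the eigenvalues of the second fundamental form $A$, then $\mu \geq \lambda_n$.

\begin{theorem}
\label{main.1}
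Given $\alpha>0$ and $T>0$, there is a constant $C=C(N,M_0,\alpha,T)$ such that
\[\mu \leq |A| + C \, H^{-1+\alpha}\]
at all regular points of $M_t$ for $t \in [0,T]$. In particular, $\mu \leq |A| + C(N,M_0,T)$. Moreover, for $1 \leq k \leq n$, we have
\[\mu \leq \lambda_n + C \, H^{1-\frac2k+\alpha} \qquad \text{wherever} \quad \lambda_n \geq \Big( \frac{1}{k+1}+\alpha \Big) H.\]
\end{theorem}

The bound $\mu \leq C H$ goes back to White \cite{White1}, \cite{White2}, and Andrews \cite{Andrews} derived it from a two-point maximum principle. Brendle proved that $\mu \leq (1+\delta) H + C_\delta$ for every $\delta>0$, first in Euclidean space \cite{Brendle1} and then in Riemannian manifolds \cite{Brendle2}. Haslhofer and Kleiner \cite{HK2} found a proof by compactness, Haslhofer and Hershkovits \cite{HH} extended the estimate to level set flows in manifolds, and Langford \cite{Langford} obtained the best coefficient of $H$ for $k$-convex flows. Each of these results has an error $\delta H + C_\delta$. Since $|A| \leq (1+\delta) H + C_\delta$ by the convexity estimate (see \cite{HS}, \cite{HH}), Theorem \ref{main.1} contains Brendle's estimate. It shows that the term $\delta H$ is needed only to compare $|A|$ with $H$. The remaining error tends to zero as the curvature blows up.

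We next compare $\mu$ with its trivial lower bound at every point.

\begin{theorem}
\label{main.2}
Given $T>0$, we have
\[\lambda_n \leq \mu \leq \lambda_n + C(N,M_0,T) \, H^{1-\frac2n}\]
at all regular points of $M_t$ for $t \in [0,T]$.
\end{theorem}

For surfaces, this says that $\mu-\lambda_2$ is bounded. In Section \ref{remarks} we show that none of the exponents $1-\frac2k$ can be lowered, and that the first estimate in Theorem \ref{main.1} fails for $\alpha=0$. Our constants come from compactness arguments and are not explicit.

The proof shows that the centers of the inscribed balls lie close to a plane of codimension two, which we adjust from scale to scale. The scheme is modeled on the neck improvement theorem of Brendle and Choi \cite{BC} (see also \cite{DZ}), and we count exceptional scales as Cheeger, Haslhofer, and Naber do in \cite{CHN}. The rate $\frac2n$ at a round point is due to \v{S}e\v{s}um \cite{Sesum}. Approximate symmetry alone does not suffice, for two reasons. We must show that the curvature in the direction of rotation is nearly the largest one. We must also show that the bending of a neck, which decays too slowly, affects $\mu-\lambda_n$ only to second order. We do not use the classification of blow-up limits by Bamler and Lai \cite{BL}.

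\section{The arrival time at small scales}

Let $u$ be the arrival time, so that $K_t = \{u \geq t\}$. We view $H$ and $\mu$ as functions on the set of regular points in $N$. Put $r = |du| = 1/H$ at regular points and $r=0$ at singular points. We pass to subsequences without comment, and often omit the index of a sequence.

We need three known facts about the region $\{u \leq T+2\}$. The first two are Theorems 1.8, 1.12, and 1.14 of \cite{HK1}, as extended to manifolds in \cite{HH}. The third is Huisken's monotonicity formula \cite{Huisken2}, applied after embedding $N$ in a Euclidean space.

\begin{itemize}
\item[(A)] The function $r$ is bounded and continuous. Each regular point has interior and exterior balls of radius $cr$, and $|\nabla^k u| \leq C_k r^{2-k}$ for $k \geq 1$. Hence $r$ is Lipschitz and $\mu \leq CH$.
\item[(B)] If $R_i \to 0$ and $r(p_i) \leq R_i$, then $R_i^{-2} \, (u(\exp_{p_i}(R_i x))-u(p_i))$ subconverges locally uniformly to the arrival time $u_\infty: \mathbb{R}^{n+1} \to \mathbb{R}$ of a convex, noncollapsed ancient flow, called a \emph{limit flow}. On $\{u_\infty < \sup u_\infty\}$, the convergence is smooth and $H>0$. The self-similar limit flows are the shrinking cylinders $S^j \times \mathbb{R}^{n-j}$, $1 \leq j \leq n$. Every limit flow has such a cylinder as a blow-down, and we call $j$ its \emph{type}.
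\item[(C)] Let $\Theta(p,R)$ be the Gaussian density ratio at $(p,u(p))$ and scale $R \leq R_0 \leq 1$, multiplied by a suitable factor which tends to $1$ as $R \to 0$. Then $\Theta$ is bounded, is nondecreasing in $R$, and passes to the limit in (B).
\end{itemize}

The densities of the cylinders satisfy $\Theta_1 > \dots > \Theta_n$ (see \cite{Stone}), and a limit flow of type $j$ has entropy $\Theta_j$. A limit flow of type $n$ is compact and shrinks to a round point \cite{Huisken1}, so it is a shrinking sphere by monotonicity. Let $j(p,R)$ be the least index $j$ minimizing $|\Theta_j-\Theta(p,R)|$. It is nonincreasing in $R$.

On a cylinder we write $x=(\xi,\zeta) \in \mathbb{R}^{j+1} \times \mathbb{R}^{n-j}$ and $\rho=|\xi|$, so that the arrival time is $-\rho^2/2j$. We call $\{\rho=0\}$ the \emph{spine}.

\begin{proposition}
\label{type}
A limit flow of type $j$ satisfies $\lambda_n \leq H/j$.
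\end{proposition}

\textbf{Proof.} We argue as in \cite{HK2}. The limit flows of type at least $j$ with $H(0)=1$ form a compact family, so $\lambda_n/H$ attains its maximum on one of them. By the strong maximum principle, $\lambda_n/H$ is constant on that flow at earlier times. Passing to the blow-down shows that the constant is at most $1/j$. \\

We now take normal coordinates centered at a point $o$ with $u(o) \leq T+1$ and $r(o)$ small. \emph{From here on, $\nu$, $A$, $H$, and $\mu$ refer to the Euclidean metric of this chart.} This does not change their values at $o$.

A ball $B_R(p)$ in the chart is \emph{$\varepsilon$-admissible} if $r(p) \leq R$ and $(|p|+R)^2 \leq \varepsilon$. The number $\varepsilon$ will always be small. Working \emph{in units of $R$} means rescaling $B_R(p)$ to $B_1$ and normalizing $u(p)=0$. In these units, on any ball of fixed radius, the metric is $O(\varepsilon)$-close to the Euclidean one in each $C^k$. By (A), we have $H \geq c$ there, and
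\begin{equation}
\label{pde}
\cF(u) := \tr D^2 u - \frac{D^2u(Du,Du)}{|Du|^2} = -1+f, \qquad |D^k f| \leq C_k \, \varepsilon H^k.
\end{equation}
Equivalently, $M_t$ moves with speed $H+V$, where $|D^k V| \leq C_k \, \varepsilon H^{k+1}$. Let $\Box = \partial_t-\Delta$ be the heat operator along $M_t$, let $\nabla$ be the tangential derivative, and put $\cL=-\cF'(u)$. Then
\[\cL \varphi = \Box \varphi - 2 \, \langle \nabla \log H,\nabla \varphi \rangle + O(\varepsilon H \, |D\varphi|).\]
The operator $\cL$ is parabolic, and interior estimates hold for it at the scale $1/H$. On the cylinder it becomes
\[\cL_j = \partial_t - \Delta_\zeta - \rho^{-2} \Delta_{S^j}, \qquad t=-\rho^2/2j.\]

We say that $B_R(p)$ is \emph{$\eta$-cylindrical} (of type $j=j(p,R)$) if it is $\eta^4$-admissible and, in units of $R$ and after a rotation, $|u+\rho^2/2j| \leq \eta$ on $B_{1/\eta}$. A \emph{cylindrical sequence} is a sequence of such balls of the same type, rescaled to $B_1$, with $\eta \to 0$.

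\begin{proposition}
\label{count}
Given $\eta,\theta \in (0,1)$, there are $\varepsilon>0$ and $k_0$ such that, for any $p$ and $R$, at most $k_0$ of the balls $B_{\theta^k R}(p)$ are $\varepsilon$-admissible but not $\eta$-cylindrical.
\end{proposition}

\textbf{Proof.} If $\tau$ is small, then every $\tau^4$-admissible ball with
\begin{equation}
\label{pinch}
\Theta(p,R/\tau)-\Theta(p,\tau R) \leq \tau
\end{equation}
is $\eta$-cylindrical. Indeed, any limit of such balls as $\tau \to 0$ is self-similar, hence a cylinder. By (C), the inequality \eqref{pinch} fails for only a bounded number of the radii $\theta^k R$. \\

\begin{proposition}
\label{weight}
There is a constant $m \in (0,1)$ such that, on the regular part of each admissible ball, there is a smooth function $\psi$ with $cH^m \leq \psi \leq H^m$, $|D\psi| \leq CH\psi$, and $\cL\psi \geq cH^2\psi$.
\end{proposition}

\textbf{Proof.} We claim that, if $\Lambda$ is large and $\varepsilon$ is small, then
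\[|\nabla \log H|^2 \leq 2\Lambda \, |\nabla(A/H)|^2 + \tfrac14 |A|^2.\]
Otherwise, some limit flow has a point where $\nabla(A/H)=0$ and $\nabla H \neq 0$. As in \cite{Huisken2}, the Codazzi equations show that $\nabla H \otimes A$ is totally symmetric, so $A$ has rank one there. By the strong maximum principle, the flow splits off $\mathbb{R}^{n-1}$. The remaining curve has a circle as its blow-down, so it is a shrinking circle. This contradicts $\nabla H \neq 0$.

Up to errors $O(\varepsilon H^2)$, the standard evolution equations give $\cL \log H = |A|^2-|\nabla \log H|^2$ and $\cL(|A|^2/H^2) = -2 \, |\nabla(A/H)|^2$. Hence $\phi = \log H-\Lambda |A|^2/H^2$ satisfies $\cL\phi \geq \frac12 |A|^2$ and $|D\phi| \leq CH$. We take $\psi=e^{m\phi}$ with $m$ small. \\

\begin{corollary}
\label{nonconcentration}
Along a cylindrical sequence, let $w_i$ be a bounded continuous function on the regular part of $B_1$. Suppose that $0 \leq w_i \leq CH^m$, and that
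\[\cL w_i \leq o(1) \, (H^2 w_i + H \, |Dw_i|) + CH^2\]
on $\{w_i>0\}$ in the viscosity sense. Let $\theta<\frac12$, and suppose that $w_i H^{-m} \leq b+o(1)$ on each compact subset of $\bar B_{2\theta} \cap \{\rho>0\}$. Then $\sup_{B_\theta} w_i H^{-m} \leq C_0 b+o(1)$, where $C_0$ depends only on the constants in Proposition \ref{weight}.
\end{corollary}

\textbf{Proof.} Let $\chi=1-|x|^2/4\theta^2$ and $b_i = \sup_{B_{2\theta}} \chi w_i/\psi$. We may assume that $b_i$ is bounded away from zero. Since $w_i/\psi \to 0$ at singular points, the supremum is attained at a regular point $x_i$, and $\chi(x_i)$ is bounded away from zero. The function $\varphi=b_i\psi/\chi$ touches $w_i$ from above at $x_i$. If $H(x_i) \to \infty$, then $\cL\varphi \geq cH^2\varphi$, $|D\varphi| \leq CH\varphi$, and $\varphi \to \infty$ at $x_i$, contrary to the hypothesis. So $x_i$ stays away from the spine, and $b_i \leq Cb+o(1)$. \\

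\section{Evolution of the inscribed radius}

In this section we work on an $\varepsilon$-admissible ball, in units of its radius. The first case in the following proof is the calculation of \cite{Andrews} and \cite{Brendle1}, arranged so that we never divide by $\mu-\lambda_i$.

\begin{proposition}
\label{evol}
Suppose that a smooth function $\Phi$ touches $\mu$ from above at a regular point $x$, and put $S=\Phi I-A \geq 0$. For every tangent vector $b$ at $x$, we have
\[\Box\Phi - |A|^2 \, \Phi \leq 4 \, \langle b,\nabla\Phi \rangle + 2 \, S(b,b) + C\varepsilon H^3.\]
\end{proposition}

\textbf{Proof.} The function $Z=\frac12 \Phi(x) \, |x-\tilde x|^2 - \langle x-\tilde x,\nu(x) \rangle$ of $x,\tilde x \in M_t$ is nonnegative for $x$ near the given point.

Suppose first that $Z=0$ for some $\tilde x \neq x$. Let $d=|x-\tilde x|$, let $e_k$ be principal directions at $x$, and let $v$ be the tangential part of $2(x-\tilde x)/d^2$. The vanishing of $\nabla_x Z$ gives $\nabla\Phi=-Sv$. The inscribed ball is tangent at both points. Hence $\nu(\tilde x)=\nu(x)-\Phi \, (x-\tilde x)$, and the vectors $e_k-v_k \, (x-\tilde x)$ form an orthonormal frame at $\tilde x$. In the corresponding normal coordinates,
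\begin{align*}
0 &\geq \partial_t Z - \sum_k (\partial_{x_k}+\partial_{\tilde x_k})^2 Z \\
&= \tfrac12 d^2 \, \big( \Box\Phi-|A|^2\Phi-4 \, \langle v,\nabla\Phi \rangle-2 \, S(v,v) \big) \\
&\quad + (1-\tfrac12\Phi^2 d^2) \, V(x) - V(\tilde x) - \langle x-\tilde x,\nabla V(x) \rangle.
\end{align*}
We have $d \leq 2n/H$, and by (B) the geometry of $M_t$ is bounded at this scale. So the last line is $O(\varepsilon H^3 d^2)$ by Taylor's theorem. Therefore $\Box\Phi-|A|^2\Phi \leq -2 \, S(v,v)+C\varepsilon H^3$, and the claim follows from $S(v-b,v-b) \geq 0$.

In the remaining case, $\Phi=\lambda_n$ at $x$. Expanding $Z$ to third order along the geodesic in the direction $e_n$ gives $\nabla_n A_{nn}=0$. Since $S \geq 0$ nearby and $S_{nn}=0$, we have $\nabla\Phi=\nabla A_{nn}$. By the Codazzi equations, $(\nabla_n S)(b,e_n) = -\langle b,\nabla\Phi \rangle$. Extend $e_n$ to a vector field $X$ with $\nabla_k X=-\delta_{kn} b$ at $x$. As $S(X,X)$ has a minimum at $x$,
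\[0 \geq \Box(S(X,X)) = \Box\Phi-|A|^2\Phi-4 \, \langle b,\nabla\Phi \rangle-2 \, S(b,b)+O(\varepsilon H^3).\]
This completes the proof. \\

An \emph{axis} is an affine subspace $E$ of codimension two. We write $x=(x',y) \in \mathbb{R}^2 \times \mathbb{R}^{n-1}$ with $E=\{x'=0\}$, and let $J$ be the generator of the rotations about $E$. Let $z=x-\nu/\mu$ be the center of the inscribed ball at $x$. We define
\[W_E = \max_l \, (l^2\mu-l \, \partial_\nu l) = \tfrac12 \, \mu \, \big( \langle x',z' \rangle+|x'| \, |z'| \big) \geq 0,\]
where $l$ ranges over the functions $\langle x',e \rangle$ with $|e|=1$. In particular,
\begin{equation}
\label{lower}
W_E \geq \mu \, |x'|^2-\langle x',\nu \rangle \geq \mu \, |x'|^2-|x'|.
\end{equation}

\begin{corollary}
\label{evol.W}
On the set where it is positive, the function $w=W_E/H$ satisfies $\cL w \leq C\varepsilon \, (H^2 w+H \, |Dw|+1)$ in the viscosity sense.
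\end{corollary}

\textbf{Proof.} Let $\varphi$ touch $W_E$ from above at a point where $W_E>0$, and let $l$ realize the maximum there. Then $l \neq 0$ at that point, and $\varphi=l^2\Phi-l \, \partial_\nu l$, where $\Phi$ touches $\mu$ from above. Since $\Box l=O(\varepsilon H)$ and $\Box\nu=|A|^2\nu+O(\varepsilon H^2)$,
\begin{align*}
(\Box-|A|^2)\varphi &= l^2 \, (\Box-|A|^2)\Phi-4l \, \langle \nabla l,\nabla\Phi \rangle-2 \, S(\nabla l,\nabla l) \\
&\quad + O(\varepsilon \, |l| H^2+\varepsilon H).
\end{align*}
By Proposition \ref{evol} with $b=\nabla l/l$, this is at most $C\varepsilon \, (l^2H^3+H)$. Moreover, $l^2\mu \leq W_E+|l|$ implies $l^2H \leq CW_E+C/H$. It remains to divide by $H$ and use $\Box H=|A|^2H+O(\varepsilon H^3)$. \\

\begin{proposition}
\label{symmetry}
Let $x \in M_t$, and let $B$ be the ball of radius $2|x'|+3/\mu(x)$ about $x$. Suppose that $M_t \cap B$ is regular, that $W_E \leq w$ on $M_t \cap B$ for a constant $w$, and that $x$ has an exterior ball of radius greater than $2w$. Then $|\langle J,\nu \rangle| \leq 2w$ at $x$.
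\end{proposition}

\textbf{Proof.} If $\tilde x$ lies on the orbit of $x$ under the rotations about $E$, then $|\tilde x-z|^2 \leq \mu^{-2}+4W_E/\mu$. So $\tilde x$ is within distance $2w$ of $K_t$. The same holds for the orbit of each point of $M_t \cap B$. An orbit which meets the inscribed ball at $x$ lies in $B$, and it either lies in $K_t$ or meets $M_t$. Hence every rotated copy of this ball lies within distance $2w$ of $K_t$.

Now rotate the ball so that its center $\tilde z$ has $\tilde z'$ pointing along $x'$. Then $|x-\tilde z|^2=\mu^{-2}-2h/\mu$, where $h=\mu \, (|x'| \, |z'|-\langle x',z' \rangle)$. The rotated ball therefore contains $B_h(x)$, and the exterior ball forces $h \leq 2w$. Consequently, $|\langle J,\nu \rangle| \leq \mu \, |x'| \, |z'| = \frac12 h+W_E \leq 2w$. \\

\section{Auxiliary estimates near a symmetric flow}
\label{aux}

We will use two elementary observations.

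\emph{Stability.} An ambient diffeomorphism which is $\delta$-close to the identity in $C^2$ changes the quotient $\langle x-\tilde x,\nu(x) \rangle/|x-\tilde x|^2$ by $O(\delta)$, by Taylor's theorem. Hence, at unit curvature scale, changing a defining function by $O(\delta)$ in $C^2$ changes $\mu$, $\lambda_n$, and $W_E$ by $O(\delta)$ at corresponding points.

\emph{Convexity.} Let $K$ be a smooth closed domain in a ball. Let $\Gamma$ be a smooth function on $K$ with $\Gamma \geq \frac12 |x|^2$, with equality and $D\Gamma \neq x$ on $\partial K$. Put $\kappa=|x-D\Gamma|^{-1}$, so that $\nu=\kappa \, (x-D\Gamma)$ and $A=\kappa \, (I-D^2\Gamma)$ on tangent vectors. Suppose that $D^2\Gamma \geq -sI$ for a constant $s \geq 0$, and that $D^2\Gamma$ restricts to zero on the $x'$-plane. Then
\begin{equation}
\label{convex}
\kappa \leq \lambda_n \leq \mu \leq (1+s) \, \kappa,
\end{equation}
where $\mu$ is computed within the ball. The first inequality holds because the $x'$-plane meets the tangent space. For the last, extend $\Gamma$ by $\frac12|x|^2$ outside $K$. Then $\Gamma+\frac s2|x|^2$ is touched from below at each point by a locally defined convex function, so it is convex. For $x,\tilde x \in \partial K$, this gives
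\begin{align*}
\kappa^{-1} \langle x-\tilde x,\nu(x) \rangle &= \tfrac12 |x-\tilde x|^2 - \big( \Gamma(\tilde x)-\Gamma(x)-\langle D\Gamma(x),\tilde x-x \rangle \big) \\
&\leq \tfrac12 (1+s) \, |x-\tilde x|^2.
\end{align*}

For the rest of this section, consider rescaled flows $u=u_i$ converging to a limit flow $u_\infty$ which is invariant under the rotations about $E$ and satisfies $W_E=0$. Let $x_i \to x_\infty$, where $x_\infty$ is a regular point. We normalize so that $y=0$, $u_\infty=0$, and $H=1$ at $x_\infty$. Fix $\tau>0$ with $3\tau<\sup u_\infty$, and put
\[Q=\{|y| \leq 12n, \ |u_\infty| \leq 3\tau\}, \qquad \sigma=\tfrac12|x'|^2.\]
By \eqref{lower}, $\partial_\sigma u_\infty \leq -\frac1n$, so $Q$ is compact. We assume that $|Ju| \leq \delta$ on $Q$, where $\varepsilon \leq \delta \to 0$. Constants in this section may depend on the normalized limit. In particular, they are uniform when the limit is a cylinder. All statements are meant for large $i$.

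Differentiating \eqref{pde} along $J$, and putting $U=J^3u+Ju$, we obtain
\begin{equation}
\label{JU}
\begin{split}
\cL(Ju) &= -Jf, \\
\cL U &= 3 \, \cF''(Ju,J^2u)+\cF'''(Ju,Ju,Ju)-(J^3+J)f.
\end{split}
\end{equation}
Let $\bar u$ be the average of $u$ over the rotations. By interior estimates, $Ju$ and $u-\bar u$ are $O(\delta)$ in each $C^k$, locally in the interior of $Q$. Expanding \eqref{pde} about $\bar u$ and averaging, we find that $\cF(\bar u)=-1+O(\delta^2+\varepsilon)$ in each $C^k$.

The function $\bar u$ is smooth in $(\sigma,y)$ up to $\sigma=0$, with uniform bounds, and $\partial_\sigma \bar u \leq -c$. We can therefore write
\[\{\bar u=t\} = \{\tfrac12|x|^2=G(y,t)\},\]
where $G$ is smooth on the set $\Omega$ on which $\sigma=G-\frac12|y|^2$ is nonnegative. Let $\kappa=|x-(0,DG)|^{-1}$, let $\omega=\kappa \, (y-DG)$ be the $y$-component of the normal, and let $\Pi=I-\omega \otimes \omega$. The equation for $\bar u$ becomes
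\begin{equation}
\label{G}
\partial_t G = \tr(\Pi \, D^2G)-n+\cE, \qquad \|\cE\|_{C^2} \leq C \, (\delta^2+\varepsilon).
\end{equation}
We define
\[\cP = \partial_t-\tr(\Pi \, D^2)+\langle 4\kappa \, \omega-2\kappa \, \Pi \, D^2G \, \omega, \, D \rangle.\]
Since $D\sigma=-\omega/\kappa$ and $|\omega|^2=1-2\kappa^2\sigma$, we have
\begin{equation}
\label{sigma}
\Pi \, D\sigma=O(\sigma), \qquad \cP\sigma=-6+O(\sigma)+\cE.
\end{equation}
Let $q$ be the smallest eigenvalue of $D^2G$, and let $s=\max\{-q,0\}$.

\begin{proposition}
\label{evol.q}
Suppose that a smooth function $\varphi$ touches $q$ from below, relative to earlier times, at a point of $\Omega$, possibly with $\sigma=0$. At that point,
\[\cP\varphi \geq -2\kappa^2q-C\kappa^2 \, |q| \, \big( |q|+|D^2G \, \omega|+\kappa^{-1}|D^3G| \big)-|D^2\cE|.\]
\end{proposition}

\textbf{Proof.} Choose coordinates so that $DG_1=qe_1$ at the point. In general, $\partial_1\kappa=\kappa^2\langle \omega,DG_1 \rangle$ and $\partial_1\omega=\kappa \, (e_1-\Pi \, DG_1)$. At the point, this gives
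\[\partial_1\omega=\kappa e_1+O(\kappa|q|), \qquad \partial_1^2\omega=-\kappa \, \Pi \, DG_{11}+O(\kappa^2|q|).\]
Differentiating \eqref{G} twice, we get
\begin{align*}
\partial_tG_{11} &= \tr(\Pi \, D^2G_{11})-4 \, D^2G_1(\omega,\partial_1\omega) \\
&\quad -2 \, D^2G(\partial_1\omega,\partial_1\omega)-2 \, D^2G(\omega,\partial_1^2\omega)+\cE_{11}.
\end{align*}
Substituting yields the asserted inequality with $G_{11}$ in place of $\varphi$.

It remains to show that $\cP F \leq 0$ at the minimum of $F=G_{11}-\varphi$. This is clear if $\sigma>0$. If $\sigma=0$, then $DF=\lambda \, D\sigma$ with $\lambda \geq 0$, and $\Pi$ is the projection onto the tangent space of the boundary. Restricting $F-\lambda\sigma$ to the boundary shows that $\cP(F-\lambda\sigma) \leq 0$. By \eqref{sigma}, $\cP F \leq 0$. \\

\begin{proposition}
\label{local}
Let $\Omega'=\Omega \cap \{|y| \leq 6n, \ |t| \leq \tau\}$.
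\begin{itemize}
\item[(i)] If $W_E \leq \delta$ on $Q$, then $s \leq C\delta$ on $\Omega'$.
\item[(ii)] At $x_i$, we have $W_E+\mu-\lambda_n \leq C \, (\delta+\sup_{\Omega'} s)$.
\item[(iii)] If $q \geq q_0$ on $\Omega'$, where $0<q_0 \leq 1$ and $\delta/q_0 \to 0$, then at $x_i$ we have $\mu-\lambda_n \leq C \, (\sup_Q|U|+\varepsilon+\delta^2/q_0)$.
\end{itemize}
\end{proposition}

\textbf{Proof.} (i) A unit eigenvector of $D^2G$ lifts to a tangent vector of $\{\bar u=t\}$ of length at most $1/(\kappa|x'|)$. So the largest principal curvature of this hypersurface is at least $\kappa+\kappa^3|x'|^2s$. On the other hand, its normal satisfies $\langle x',\nu \rangle=\kappa|x'|^2$. Hence \eqref{lower} and stability give
\begin{equation}
\label{degenerate}
\sigma^2s \leq C\delta.
\end{equation}
To remove the factor $\sigma^2$, let $\chi=1-|y|^2/(10n)^2-t^2/(2\tau)^2$ and
\[\Phi=\chi^{-4} \max\{1, \, 2-L\sigma\chi^{-2}\}.\]
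On $\{L\sigma<\chi^2\}$, \eqref{sigma} gives $\cP\Phi \geq (5L-C) \, \chi^{-6}$, with $C$ independent of $L$. Let $\lambda$ be the maximum of $s/\Phi$ on $\{\chi>0\}$, and suppose $\lambda>0$. If it is attained where $L\sigma<\chi^2$, then Proposition \ref{evol.q} gives $\lambda \, \cP\Phi \leq C\lambda\Phi+C\delta$. For a large fixed $L$, this implies $\lambda \leq C\delta$. If it is attained elsewhere, then $\lambda \leq CL^2\delta$ by \eqref{degenerate}.

(ii) Only points within distance $3n$ of $x_i$ matter for $\mu(x_i)$. Apply \eqref{convex} with $\Gamma=G$. Since $l \, \partial_\nu l=\kappa l^2$ on $\{\bar u=t\}$, both $W_E$ and $\mu-\lambda_n$ are at most $C\sup_{\Omega'}s$ on this hypersurface near $x_i$. Now use stability.

(iii) Expand $u$ in a Fourier series along the orbits. The operator $J^3+J$ annihilates exactly the frequencies $0$ and $\pm1$. By interior estimates for \eqref{JU},
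\[u=\bar u+\langle x',b(\sigma,y) \rangle+O\big( \textstyle\sup_Q|U|+\delta^2+\varepsilon \big), \qquad b=O(\delta),\]
in each $C^k$. Extend $\bar u$ and $b$ to slightly negative $\sigma$ with the same bounds. This also extends $G$. Fix $t=u(x_i)$ and put $F=\frac12|x|^2-G(y,t)$. Near $\{F=0\}$, we can write $\bar u-t=-\lambda F$ and $b=\lambda \, g(y)+F \, b_1$ with smooth functions $\lambda \geq c$ and $g,b_1=O(\delta)$. Then
\[\bar u-t+\langle x',b \rangle = -(\lambda-\langle x',b_1 \rangle) \, (F-\langle x',g \rangle)+O(\delta^2).\]
By stability, it suffices to consider the hypersurface $\{\frac12|x|^2=\Gamma\}$ with $\Gamma=G+\langle x',g(y) \rangle$. The relevant part of the region it encloses projects into an $O(\delta)$-neighborhood of $\Omega'$. There, for $v=(v',v'')$,
\[D^2\Gamma(v,v) \geq \tfrac12 q_0 \, |v''|^2-C\delta \, |v'| \, |v''| \geq -C \, \delta^2q_0^{-1} \, |v|^2.\]
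The claim follows from \eqref{convex}. \\

\begin{proposition}
\label{strict}
If $u_\infty$ has type $1$, then the function $q$ associated with $u_\infty$ is positive everywhere.
\end{proposition}

\textbf{Proof.} For the limit, $G$ is defined for all $t<\sup u_\infty$, and $\cE=0$. The argument for \eqref{degenerate} gives $q \geq 0$, and Proposition \ref{evol.q} gives $\cP q \geq -Cq$ locally. Suppose that $q$ vanishes at a point with $\sigma>0$. By the strong maximum principle, $q \equiv 0$ at all earlier times. Then $\lambda_{n-1}=\lambda_n=\kappa$ at those times, which is impossible for type $1$.

Next, consider a point with $\sigma=0$, and let $d$ be the Euclidean distance from it in the variables $(y,t)$. If $d_0$ is small, then by \eqref{sigma} the function $\varphi=\sigma+(d_0^2-2d^2)/2n$ satisfies $\cP\varphi+C|\varphi|<0$ on $\Omega \cap \{d \leq d_0\}$. On $\{d=d_0\}$ it is positive only where $\sigma>d_0^2/2n$. So $q \geq c\varphi$ on $\{d=d_0\}$ for some $c>0$. By Proposition \ref{evol.q}, $q-c\varphi$ has no negative minimum in $\{d<d_0\}$. Hence $q>0$ at the given point. \\

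\section{Proof of Theorem \ref{main.1}}
\label{iteration}

Fix $0<\alpha<1/10n^2$, and put $\beta_j=\min\{1,\frac2j\}$. Let $a>0$ be a small dimensional constant. On the box $\{\max_k|\zeta_k| \leq a, \ -a^2 \leq t<0\}$, we will use the barrier
\[h(\zeta,t)=2+t+\sum_{k,\pm} \int_1^\infty \lambda^5 \, e^{\lambda(\pm\zeta_k-a)+\lambda^2t} \, d\lambda.\]
It satisfies $h \geq 1$ and $(\partial_t-\Delta_\zeta)h=1$. It is at least $c|t|^{-3}$ on the parabolic boundary, and it is bounded for $|\zeta| \leq a/2$.

\begin{proposition}
\label{linear}
Suppose that $\cL_jv=0$ and $|v| \leq \rho^{-1}$ on $B_{1/8} \cap \{\rho>0\}$, and that $v$ has mean zero on each sphere $S^j$. Near the origin, we have
\[v=\langle \xi,g(\zeta,t) \rangle+O(\rho^{2+2/j}).\]
Here the first term is the component of degree one on $S^j$, and $g$ and its derivatives are bounded. The constants depend only on $n$.
\end{proposition}

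\textbf{Proof.} The first two nonzero eigenvalues of $-\Delta_{S^j}$ are $j$ and $2(j+1)$. Hence $g$ solves the heat equation in $(\zeta,t)$, and $\rho^{-2-2/j} \, \|v-\langle \xi,g \rangle\|_{L^2(S^j)}$ is a subsolution. Both are $O(|t|^{-3})$, so both are bounded by $Ch$. Interior estimates give the assertion. \\

For a ball $B=B_R(p)$ and an axis $E$, we define, in units of $R$,
\[\cD(B,E)=\sup_{B_1} \frac{W_E}{H^{1+m}},\]
where the supremum is over regular points. Passing to a ball of radius $\theta R$ inside $B$ increases $\cD$ by a factor of at most $\theta^{-3}$. Two axes are \emph{$\delta$-close} at $B$ if one is mapped to the other by a rigid motion which moves the points of $B$ by at most $\delta R$.

\begin{proposition}
\label{improve}
There are constants $\theta,\eta \in (0,1)$ and $C$ with the following property. Suppose that $B_R(p)$ is $\varepsilon$-admissible and $\eta$-cylindrical of type $j$, that $\cD(B_R(p),E) \leq \delta \leq \eta$, and that $\varepsilon \leq \eta\delta$. Then there is an axis $E'$, which is $C\delta$-close to $E$ at $B_R(p)$, such that
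\[\cD(B_{\theta R}(p),E') \leq \theta^{\beta_j-\alpha} \, \delta.\]
\end{proposition}

\textbf{Proof.} Consider a cylindrical sequence with $\delta \to 0$ and $\varepsilon/\delta \to 0$. It suffices to find axes $E'$ as above with $\limsup \cD(B_\theta,E')/\delta \leq C\theta^{\beta_j}$ for each small $\theta$, where the constants are independent of $\theta$ and of the sequence.

We first choose $E'$. By \eqref{lower}, $|x'| \leq \rho$ in the limit, so the axes $E$ converge to one containing the spine. Proposition \ref{symmetry} gives $|Ju| \leq C\delta\rho^{-m}$ on each compact subset of $B_{1/8} \cap \{\rho>0\}$, for large $i$. By \eqref{JU}, $Ju/\delta$ converges to a solution $v$ of $\cL_jv=0$ with mean zero on each orbit. So Proposition \ref{linear} applies, and $g$ takes values in the $x'$-plane. Hence
\[v=\langle x',g_0+g_1\zeta \rangle+O(|x|^{2+\beta_j})\]
for a bounded vector $g_0$ and a bounded matrix $g_1$. Moving $E$ to $\{x'=\delta \, (b_0+b_1\zeta)\}$ adds $\frac1j \langle x',(b_0+b_1\zeta)^\perp \rangle$ to the limit $v$, where $\perp$ denotes rotation by a right angle. We choose $E'$ in this way so that the new limit satisfies
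\begin{equation}
\label{v.decay}
|v| \leq C \, |x|^{2+\beta_j}.
\end{equation}
Since $W_{E'} \leq W_E+C\delta \, (\mu+1)$, we have $\cD(B_1,E') \leq C\delta$.

We next estimate the function $s$ associated with $E'$. Fix $t_1<0$, and consider the part of $\Omega$ over the box with $t \leq t_1$. Proposition \ref{local}(i), applied at the scale $\rho$, gives $s \leq C\delta \, |t|^{-1-m/2}$ there for large $i$. In the limit, $G=\frac12|\zeta|^2-jt$. So $s$, $D^2G \, \omega$, and $D^3G$ tend to zero, and $2\kappa^2 \to 1/(j|t|)$. The function $\Phi=|t|^{1/j}h$ therefore satisfies $(\cP+2\kappa^2)\Phi \to |t|^{1/j}>0$.

On the parabolic boundary of the box, $s/\Phi \leq C\delta$. At a positive maximum of $s/\Phi$ elsewhere, Proposition \ref{evol.q} gives $s/\Phi=o(\delta)$, because $D^2\cE=o(\delta)$. Thus, with $C$ independent of $t_1$,
\begin{equation}
\label{s.decay}
s \leq C\delta \, |t|^{1/j} \qquad \text{for } |\zeta| \leq a/2, \ -a^2 \leq t \leq t_1.
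\end{equation}

Finally, let $w=W_{E'}/(\delta H)$. We apply Proposition \ref{local}(ii) at the scale $\rho$, using \eqref{v.decay} and \eqref{s.decay}. This gives $wH^{-m} \leq C\theta^{2+\beta_j+m}+o(1)$ on compact subsets of $\bar B_{2\theta} \cap \{\rho>0\}$. By Corollaries \ref{nonconcentration} and \ref{evol.W}, a bound of the same form holds on all of $B_\theta$. Multiplying by $\theta^{-2-m}$ completes the proof. \\

Now let $B_R=B_R(o)$, where the center $o$ of the chart may be regular or singular. We define
\begin{align*}
\delta(R) &= \exp\Big( -\int_R^{R_0} (\beta_{j(o,R')}-\alpha) \, \frac{dR'}{R'} \Big), \\
\gamma(R) &= \exp\Big( -\int_R^{R_0} \Big( \frac{2}{j(o,R')}-2\alpha \Big) \, \frac{dR'}{R'} \Big).
\end{align*}
Note that $R^2 \leq \delta(R)^2 \leq \gamma(R)$.

\begin{proposition}
\label{decay}
There are constants $R_*>0$ and $C$, independent of $o$, and axes $E_R$ for $r(o) \leq R \leq R_*$, such that the following hold.
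\begin{itemize}
\item[(i)] $\cD(B_R,E_R) \leq C\delta(R)$, and $E_{R'}$ is $C\delta(R)$-close to $E_R$ at $B_R$ for $R' \leq R$.
\item[(ii)] $|Ju| \leq C\delta(R) \, H^{-1}$ and $|J| \leq C \, (H^{-1}+\delta(R))$ on the regular part of $B_2$.
\item[(iii)] $|U| \leq C\gamma(R) \, H^m$ on $B_1 \cap \{H \leq 1/\delta(R)\}$.
\end{itemize}
In (ii) and (iii), we work in units of $R$ and use the axis $E_R$.
\end{proposition}

\textbf{Proof.} (i) Take $\theta,\eta$ from Proposition \ref{improve} and $k_0$ from Proposition \ref{count}, and put $\delta_0=\eta\theta^{3k_0}$. Along a cylindrical sequence, $\cD(B_1,E) \to 0$ if $E$ contains the spine. Indeed, $W_E \to 0$ off the spine, while $W_E/H^{1+m} \leq C\rho$. By Proposition \ref{count}, there is thus a small radius $R$, bounded below independently of $o$, with $R^2 \leq \eta\delta_0$ and $\cD(B_R,E) \leq \delta_0$ for some $E$.

We repeatedly multiply this radius by $\theta$. On $\eta$-cylindrical balls we apply Proposition \ref{improve}. On the others, of which there are at most $k_0$, we keep the axis and multiply $\delta$ by $\theta^{-3}$. The conditions $\delta \leq \eta$ and $\varepsilon=R^2 \leq \eta\delta$ persist. Since $j(o,R)$ takes at most $n$ values and is monotone, we obtain the bound for $\cD$. The changes of axis are summable by a geometric series. For intermediate radii we use the preceding axis.

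(ii) Write $\delta=\delta(R)$, and let $x \in B_2$ be regular, so that $r(x) \leq C$. Fix constants $L \gg L' \gg 1$, and decrease $R_*$ accordingly. By (i), $\cD(B_L(x),E_{2LR}) \leq C\delta$. We repeat the iteration on balls centered at $x$, in the same chart and with $\varepsilon=CR^2$ fixed, without decreasing $\delta$ at the cylindrical steps. We stop at the last radius which is at least $L'r(x)$.

The resulting axis $\tilde E$ has a generator $\tilde J$ with $|\tilde J-J| \leq C\delta$ at $x$, since the radii form a geometric series. On $M_{u(x)} \cap B_{L'r(x)}(x)$, we have $H \leq C/r(x)$ by (B), so $W_{\tilde E} \leq C\delta \, r(x) \leq r(x)$. By \eqref{lower}, $|\tilde J(x)| \leq Cr(x)$ with $C$ independent of $L'$. Proposition \ref{symmetry} now gives $|\langle \tilde J,\nu \rangle| \leq C\delta$ at $x$, and (ii) follows.

(iii) Let $\theta$ be a new small constant. On $B_{3/2} \cap \{H \leq \theta^{-2}/\delta\}$, part (ii) and \eqref{JU} give $|J| \leq C/H$ and $|D^kJu| \leq C_k \delta H^{k-1}$. Consequently,
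\begin{equation}
\label{U.bounds}
|U| \leq C\delta/H, \qquad |\cL U| \leq C\delta^2H^2.
\end{equation}
We claim that, on this set,
\begin{equation}
\label{change}
\text{replacing the axis by a $C\delta$-close one changes $U$ by $O(\delta^2)$.}
\end{equation}
Indeed, the new generator is $J+Z+O(\delta^2)$, where $Z=[J,Y]$ for a Euclidean Killing field $Y=O(\delta)$. So the change in $U$ is $(J^2+1)Zu+O(\delta^2)$. We have
\[(J^2+1)Zu = \big( [J,[J,Z]]+Z \big)u+2 \, [J,Z]Ju+ZJ^2u.\]
The first term vanishes, because $\mathrm{ad}_J^3=-\mathrm{ad}_J$ on Killing fields. The other two are $O(\delta^2)$, which proves \eqref{change}.

Let $\cU(R)$ be the supremum of $|U|H^{-m}$ over the set in (iii). Define $w=\max\{|U|-C\delta^2,0\}$ on $\{H \leq 1/\delta\}$, and $w=0$ elsewhere. By \eqref{U.bounds}, $w$ is continuous if $C$ is large. Using \eqref{U.bounds} and \eqref{change}, we get
\begin{equation}
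\label{crude}
\cU(\theta R) \leq \theta^{-2-m} \sup_{B_\theta} wH^{-m}+C(\theta) \, \delta^2 \leq C(\theta) \, (\cU(R)+\delta^2).
\end{equation}
If $\theta$ and then $\eta$ are chosen small, then every $\eta$-cylindrical ball $B_R$ of type $j$ satisfies
\begin{equation}
\label{fine}
\cU(\theta R) \leq \theta^{2/j-\alpha} \, \cU(R)+\delta^2/\eta.
\end{equation}
Otherwise, we obtain a cylindrical sequence of counterexamples, and $\delta^2/\cU(R) \to 0$ by \eqref{crude}. As before, the limiting axis contains the spine. The functions $U/\cU(R)$ converge to a solution of $\cL_jv=0$ with $|v| \leq C\rho^{-m}$. It contains none of the frequencies $0,\pm1$ about the axis, so it has no components of degree $0$ or $1$ on $S^j$. By Proposition \ref{linear}, $|v| \leq C\rho^{2+2/j}$ near the origin. Corollary \ref{nonconcentration}, applied to $w/\cU(R)$, and \eqref{crude} now give $\limsup \cU(\theta R)/\cU(R) \leq C\theta^{2/j}$, with $C$ independent of $\theta$. This is a contradiction.

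We iterate \eqref{fine}, using \eqref{crude} at the boundedly many exceptional scales. Since $\delta^2 \leq \gamma$, this gives $\cU \leq C\gamma$. \\

Suppose that we blow up at points $o_i$ by radii $R_i \to 0$ with $R_i \geq r(o_i)$. Apply Proposition \ref{decay} at the radii $LR_i$ for arbitrary fixed $L$, together with \eqref{change}. For $E=E_{R_i}$, we obtain
\begin{equation}
\label{blowup}
W_E+|Ju|=O(\delta(R_i)), \qquad U=O(\gamma(R_i))
\end{equation}
on compact subsets of the regular part of the limit. After rigid motions, we are therefore in the setting of Section \ref{aux}.

\begin{corollary}
\label{rate}
Let $p_i \in \{u \leq T\}$ be regular points with $r_i=r(p_i) \to 0$. If the limit flow at $p_i$ and scale $r_i$ has type $j$, then $(\mu-\lambda_n)/H=O(r_i^{2/j-2\alpha})$ at $p_i$.
\end{corollary}

\textbf{Proof.} Take $o_i=p_i$ and $R_i=r_i$. By (C), there is $L$ such that $j(p_i,R) \leq j$ for $R \geq Lr_i$ and large $i$. Hence $\delta(r_i)=O(r_i^{\beta_j-\alpha})$ and $\gamma(r_i)=O(r_i^{2/j-2\alpha})$. If $j \geq 2$, combine \eqref{blowup} with Proposition \ref{local}(i) and (ii). If $j=1$, combine it with Proposition \ref{strict} and Proposition \ref{local}(iii). \\

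We can now prove Theorem \ref{main.1}. By (A), it suffices to verify the estimates along sequences as in Corollary \ref{rate}. If $j=1$, then $\mu-|A| \leq \mu-\lambda_n=O(H^{-1+2\alpha})$. If $j \geq 2$, then $\lambda_n<|A|$ in the limit by Proposition \ref{type}, so $\mu<|A|$ at $p_i$ for large $i$. Finally, if $\lambda_n>H/(k+1)$ in the limit, then $j \leq k$, and $\mu-\lambda_n=O(H^{1-2/k+2\alpha})$. Since $\alpha$ is arbitrary, the theorem follows.

\section{Proof of Theorem \ref{main.2}}
\label{sphere}

We must show that $(\mu-\lambda_n)/H=O(r_i^{2/n})$ along any sequence as in Corollary \ref{rate}. That corollary settles the case $j<n$, so we assume that the limit is a shrinking sphere. Then $u$ has a local maximum at a singular point $o_i$ with $d(o_i,p_i)/r_i \to n$. We use the chart centered at $o_i$. By stability, this changes $(\mu-\lambda_n)/H$ at $p_i$ by $O(r_i^2)$.

Let $R_i=\sup\{R \leq R_*: j(o_i,R)=n\}$, and note that $R_i/r_i \to \infty$. We work in units of $R_i$ and put $\rho=|x|$. Thus $\rho_i=|p_i|$ is comparable to $r_i/R_i$.

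Since $o_i$ is singular, $\Theta(o_i,\cdot) \geq \Theta_n$. By Proposition \ref{count}, $\Theta(o_i,\cdot)$ comes as close to $\Theta_n$ as we wish at a radius which is bounded below. By \eqref{pinch}, for each $\eta$ there is therefore $c>0$ such that all balls $B_R$ with $R \leq c$ are $\eta$-cylindrical of type $n$. The estimates below hold on such a ball $B_c$, uniformly in $i$. Interior estimates give the corresponding bounds for derivatives.

\begin{proposition}
\label{round}
We have $u=-\rho^2/2n+O(\rho^{2+2/n})$. Moreover, there is an axis $E$ through the origin, $C\delta_i$-close to $E_{R_i}$, for which
\[|Ju| \leq C\delta_i \, \rho^{2+2/n}, \qquad |U| \leq C\gamma_i \, \rho^{2+2/n},\]
where $\delta_i=\delta(R_i)$ and $\gamma_i=\gamma(R_i)$.
\end{proposition}

\textbf{Proof.} By \eqref{pde}, $w=u+\rho^2/2n$ solves the linear parabolic equation $\tr_{TM_t}D^2w=f$, whose left-hand side annihilates affine functions. Let $b(R)=R^{-2}\inf_l\sup_{B_R}|w-l|$, where $l$ is affine. For suitable $\theta$ and all small $R$, we claim that
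\[b(\theta R) \leq \theta^{2/n-\alpha} \, b(R)+CR^2.\]
If not, we rescale along a sequence of counterexamples, for which $R^2/b(R) \to 0$. The normalized functions $w-l$ converge to a bounded solution of $\cL_nv=0$ on $B_1 \setminus \{0\}$. By separation of variables, $v$ is affine up to $O(\rho^{2+2/n})$. The maximum principle carries the resulting bound from a level set near $\partial B_{2\theta}$ to its interior. So $\limsup b(\theta R)/b(R) \leq C\theta^{2/n}$, a contradiction. Iterating the claim shows that $w$ is affine up to $O(\rho^{2+2/n-\alpha})$. Since $w=O(\rho^2)$, the affine part vanishes.

To remove $\alpha$, we use the following fact about $\cL_n=-\frac n\rho \partial_\rho-\rho^{-2}\Delta_{S^n}$:
\begin{equation}
\label{endpoint}
|v| \leq \rho^2, \quad |\cL_nv| \leq \rho^{2/n+\alpha} \quad \Longrightarrow \quad \|v(\rho,\cdot)\|_{L^2(S^n)} \leq C\rho^{2+2/n}.
\end{equation}
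For the components of degree $0$ and $1$, integrate outward from $\rho=0$. The homogeneous solutions $1$ and $\rho$ are excluded by the bound $|v| \leq \rho^2$. For the remainder, integrate the energy inequality inward from $\rho=c$, using the eigenvalue $2(n+1)$.

Now $\cL_nw=O(\rho^{4/n-2\alpha})$, so \eqref{endpoint} and interior estimates give the first assertion. Let $E=\lim_{R \to 0}E_R$. By Proposition \ref{decay} and \eqref{change}, this axis passes through the origin, and
\[|Ju| \leq C\delta_i \, \rho^{2+2/n-\alpha}, \qquad |U| \leq C\gamma_i \, \rho^{2+2/n-2\alpha}.\]
At the scale $\rho$, the coefficients of $\cL$ and $\cL_n$ differ by $O(\rho^{2/n})$, and $\varepsilon=O(R_i^2\rho^2)$. So \eqref{JU} gives $\cL_n(Ju)=O(\delta_i \, \rho^{4/n-2\alpha})$ and $\cL_nU=O(\gamma_i \, \rho^{4/n-2\alpha})$. We conclude by applying \eqref{endpoint} again. \\

By stability, the first assertion gives $(\mu-\lambda_n)/H \leq C\rho_i^{2/n}$ at $p_i$. This suffices if $R_i$ is bounded below. We therefore assume that $R_i \to 0$, so that $\delta_i \to 0$.

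Form the function $G$ using the axis $E$. By Proposition \ref{round},
\begin{gather*}
|D^2G|+\kappa^{-1}|D^3G| \leq C|t|^{1/n}, \qquad 2\kappa^2=\frac{1+O(|t|^{1/n})}{n|t|}, \\
|D^2\cE| \leq C\delta_i^2 \, |t|^{2/n-1}
\end{gather*}
on a fixed interval $[t_0,0)$. By Proposition \ref{evol.q}, the function $\phi(t)=|t|^{-1/n}\min q(\cdot,t)$ satisfies
\begin{equation}
\label{ode}
\phi' \geq -C \, |t|^{1/n-1} \, (|\phi|+\delta_i^2)
\end{equation}
in the viscosity sense. The coefficient $|t|^{1/n-1}$ is integrable.

Suppose that $n \geq 3$. By \eqref{blowup} and Proposition \ref{local}(i), $\phi(t_0) \geq -C\delta_i$. By \eqref{ode}, $\phi \geq -C\delta_i$ on $[t_0,0)$. The definition of $R_i$ implies $\delta_i \leq CR_i^{2/(n-1)-\alpha} \leq CR_i^{2/n}$. Hence Proposition \ref{local}(ii), applied at $p_i$, gives
\[\frac{\mu-\lambda_n}{H} \leq C\delta_i \, \rho_i^{2/n} \leq Cr_i^{2/n}.\]

Finally, suppose that $n=2$. Since $j(o_i,2R_i)=1$, the limit flow at the scale $R_i$ has type $1$. By Proposition \ref{strict}, $\phi(t_0)$ has a positive lower bound. By \eqref{ode}, $\phi \geq c>0$ on $[t_0,0)$ for large $i$. We apply Proposition \ref{local}(iii) at $p_i$ with $\delta=C\delta_i\rho_i$ and $q_0=c\rho_i$. Since $\delta_i^2 \leq \gamma_i \leq CR_i^{2-2\alpha}$, we obtain
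\[\frac{\mu-\lambda_2}{H} \leq C \, (\gamma_i\rho_i+r_i^2+\delta_i^2\rho_i) \leq Cr_i.\]
This completes the proof of Theorem \ref{main.2}.

\section{Concluding remarks}
\label{remarks}

1. The exponents $1-\frac2k$ are optimal for $2 \leq k \leq n$. Given a homogeneous harmonic polynomial $P$ of degree two on $\mathbb{R}^{k+1}$, Strehlke \cite{Strehlke} constructs a convex flow whose arrival time is
\[u(0)-\frac{|x|^2}{2k}+|x|^{2/k}P(x)+O(|x|^{2+2/k+\tau})\]
for some $\tau>0$. Choose $P$ with distinct eigenvalues. By interpolation, the level set of radius about $R$ is an ellipsoid up to a relative $C^2$ error $o(R^{2/k})$. Its two shortest semiaxes satisfy $a_2-a_1 \geq cR^{1+2/k}$. At the end of the shortest axis, the ellipsoid has $\mu \geq 1/a_1$ and largest principal curvature $a_1/a_2^2$. Place this flow in a flat torus, and take its product with a flat torus of dimension $n-k$. We obtain points with $H \to \infty$, $\lambda_n/H \to \frac1k$, and $\mu-\lambda_n \geq cH^{1-2/k}$.

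2. We cannot take $\alpha=0$ in the first estimate of Theorem \ref{main.1}. Consider a torus whose metric near $\{x_1=x_2=0\}$ is
\[dx_1^2+dx_2^2+e^{x_1^2-x_2^2} \, dx_3^2+dx_4^2+\dots+dx_{n+1}^2,\]
and let $K_0$ be a thin tube about this set. The arrival time depends only on $(x_1,x_2)=(\rho\cos\vartheta,\rho\sin\vartheta)$, and solves $\cF(u)+x_1\partial_1u-x_2\partial_2u=-1$. By (B) and symmetry, its level curves shrink to a round point at the origin.

The first step in the proof of Proposition \ref{round}, applied to these curves, shows that $w=u-u(0)+\rho^2/2$ is $O(\rho^{4-\alpha})$. Hence $\cL_1w=-\rho^2\cos2\vartheta+O(\rho^3)$, and \eqref{endpoint} gives
\[w=\rho^4\log\rho \, \cos2\vartheta+O(\rho^4).\]
The $(x_1,x_2)$-planes are totally geodesic, and the remaining principal curvatures are $O(\rho)$. Comparing with ellipses as above, we find points with $H \to \infty$ and $\mu-|A| \geq c \, H^{-1}\log H$.

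3. The constants must depend on $T$. Suppose that $N$ contains a region $\Sigma \times [-2,2]$ with metric $\cosh^2(z) \, g_\Sigma+dz^2$, and let $K_0=\{|z| \leq 1\}$. As $t \to \infty$, we have $|A| \to 0$, while $\mu H \to n$.

4. Both theorems also apply to the smooth flows in \cite{Brendle2} which do not bound a domain. Distinct components stay a positive distance apart on $[0,T)$, so we may assume that $M_0$ is connected. If it does not separate $N$, we lift it to the infinite cyclic cover which it determines. Distinct lifts again stay a positive distance apart, and doubling a large compact piece of the cover returns us to our setting. Doubling also handles noncompact $N$, provided the flow stays in a compact set. Finally, Theorem \ref{main.1} extends to $n=1$ by taking the product with a circle.

\end{document}
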